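\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{graph}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp finite-dimensional dynamics for fast diffusion]{Sharp finite-dimensional approximation for the fast diffusion equation near extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a positive extinction profile of the fast diffusion equation on a bounded domain, we construct differentiable finite-dimensional manifolds of exact solutions. They approximate every solution converging to the profile, uniformly in relative error and at a rate given by the eigenvalues frozen along the solution. Examples on spherical shells show that neither the rate nor the regularity can be improved in general. We also construct Lipschitz manifolds of exact solutions near sign-changing profiles.
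\end{abstract}
\maketitle

\section{Introduction}
We consider the fast diffusion equation with exponent $m\in(0,1)$ on a bounded domain $\Omega\subset\R^N$,
\[
\partial_\tau w-\Delta(|w|^{m-1}w)=0\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega .
\]
Its bounded solutions vanish after a finite time $T$. With $p=1/m$, the substitution
\[
w=\big((1-m)(T-\tau)\big)^{\frac1{1-m}}|v|^{p-1}v,\qquad t=\frac m{1-m}\log\frac T{T-\tau},
\]
leads to
\begin{equation}\label{v}
\tfrac1p\partial_t(|v|^{p-1}v)-\Delta v=|v|^{p-1}v\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega .
\end{equation}
By a solution we mean a bounded distributional solution in $L^2_{loc}(H^1_0)$. We fix an extinction profile, that is, a nonzero $V\in H^1_0\cap L^\infty$ with $-\Delta V=|V|^{p-1}V$, and denote by $\lambda_1<\lambda_2<\dots$ the distinct eigenvalues of
\begin{equation}\label{ev}
-\Delta\phi=(p+\lambda)|V|^{p-1}\phi,\qquad \phi\in H^1_0(\Omega).
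\end{equation}

If $V>0$, we work with the relative error $h=v/V-1$ and the measure $d\mu=V^{p+1}dx$. We write $\|\cdot\|_q$ for the norm of $L^q_\mu$ and $\la\cdot,\cdot\ra$ for the inner product of $L^2_\mu$. Equation \eqref{v} becomes
\begin{equation}\label{h}
\partial_tu(h)+Bh=p\,u(h),\qquad u(h)=\frac{(1+h)^p-1}p,\qquad Bh=-V^{-p}\Delta(Vh).
\end{equation}
Its linearization is $\partial_th+\cL h=0$, where $\cL=B-p$ has the eigenvalues $\lambda_k$.

Suppose for the moment that $\Omega$ is smooth and $p$ is Sobolev subcritical. By the work of Berryman and Holland \cite{BH}, Feireisl and Simondon \cite{FS}, and Bonforte, Grillo and V\'azquez \cite{BGV}, each nontrivial non-negative solution selects a profile $V>0$ for which $\|h(t)\|_\infty\to0$. If $\ker\cL$ is trivial, Bonforte and Figalli \cite{BF} proved exponential convergence at the rate of the first positive eigenvalue. Akagi and Maekawa \cite{AM} extended this to nondegenerate sign-changing profiles in general bounded domains, and Akagi, Ikoma and Maekawa \cite{AIM} to positive Morse--Bott profiles. For an arbitrary positive profile, Choi, McCann and Seis \cite{CMS} showed that $h$ decays either exponentially or no faster than $1/t$.

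Choi and Seis \cite{CS} reduced the dynamics in both cases to finitely many dimensions. Fix $K\ge1$ with $\lambda_{K+1}>0$. Let $E_c$ be the span of the eigenfunctions of $\cL$ with eigenvalue at most $\lambda_K$, and let $E_s$ be its orthogonal complement in $L^2_\mu$. For each $\lambda\in(\lambda_K,\lambda_{K+1})$ they find a Lipschitz graph over $E_c$ and a curve $\tilde h$ on it with $\|h-\tilde h\|_2\lesssim e^{-\lambda t}$. This curve solves a truncated equation, and it solves \eqref{h} only under pointwise bounds that are left as a hypothesis. They ask whether the graph is $C^1$ and tangent to $E_c$, and they point to $L^q$ maximal regularity as the missing tool.

One would like to have a smooth manifold of exact solutions that approximates every solution uniformly, with error $O(e^{-\lambda_{K+1}t})$. We determine how much of this is true. From now on, \emph{$\Omega$ is any bounded domain and $p>1$ is arbitrary}; convergence to $V$ is a hypothesis on the solution, as it is in \cite{CS}.

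To state the rate, replace $V$ by $v(t)$ in \eqref{ev} and list the eigenvalues with multiplicity. Among those that occupy the positions which $\lambda_{K+1}$ occupies for $V$, let $\underline\lambda(t)$ be the smallest and $\overline\lambda(t)$ the largest. By the min-max principle, both equal $\lambda_{K+1}+O(\|h(t)\|_\infty)$. We write $P_c$, $P_s$ and $\Pi$ for the orthogonal projections onto $E_c$, $E_s$ and the $\lambda_{K+1}$-eigenspace. For non-integer $r$, $C^r$ is the H\"older class.

\begin{theorem}[Finite-dimensional approximation]\label{T1}
Let $V>0$, and let $r>1$ satisfy $r\lambda_K<\lambda_{K+1}$. There is a $C^r$ map $\theta:E_c\to E_s\cap L^\infty$ with $\theta(0)=0$ and $D\theta(0)=0$ whose graph $W$ has the following properties.
\begin{enumerate}
\item[(i)] $W$ is locally invariant: for some $\rho>0$, each point of $W$ of $L^\infty$ norm less than $\rho$ is the initial value of a solution of \eqref{h}, which exists and lies in $W$ as long as $\|h(t)\|_\infty<\rho$.
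\item[(ii)] For every solution $h$ of \eqref{h} with $\|h(t)\|_\infty\to0$ there are $t_0$ and a solution $\tilde h(t)\in W$ of \eqref{h} such that
\begin{equation}\label{upper}
\|h(t)-\tilde h(t)\|_\infty\lesssim\exp\Big(-\int_{t_0}^t\underline\lambda(s)\,ds\Big)\qquad\text{for }t\ge t_0 .
\end{equation}
The right-hand side is $O(e^{-\lambda_{K+1}t})$ if $\|h(t)\|_\infty$ is integrable at infinity.
\item[(iii)] Either $\|h-\tilde h\|_\infty\lesssim e^{-\lambda t}$ for all $\lambda<\lambda_{K+2}$, or, as $t\to\infty$,
\begin{equation}\label{lower}
\|h-\tilde h\|_2\gtrsim\exp\Big(-\int_{t_0}^t\overline\lambda(s)\,ds\Big),\qquad\|(1-\Pi)(h-\tilde h)\|_2=o(\|h-\tilde h\|_2).
\end{equation}
For every solution $\tilde h$ in $W$ that tends to zero, there is a solution $h$ for which both \eqref{upper} and \eqref{lower} hold.
\end{enumerate}
\end{theorem}

This removes the truncation from the result of \cite{CS} and answers the question on differentiability. Any finite $r$ is allowed if $\lambda_K\le0$. The upper and lower bounds match if $\lambda_{K+1}$ is simple or if $h$ decays exponentially. The next theorem shows that the correction to the rate and the restriction on $r$ are both needed.

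\begin{theorem}[Optimality]\label{T2}
Let $N=3$ and $p>1$. Each of the following occurs for a positive radial profile on a spherical shell.
\begin{enumerate}
\item[(a)] $\lambda_K=0$, and there are $\gamma>0$ and solutions $h_1,h_2$ tending uniformly to zero such that, for every Lipschitz map $\vartheta:E_c\to E_s$ and all large $t$,
\[
\dist_{L^2_\mu}(h_1(t),\gr\vartheta)+\dist_{L^2_\mu}(h_2(t),\gr\vartheta)\gtrsim t^\gamma e^{-\lambda_{K+1}t}.
\]
\item[(b)] $\lambda_K>0$, the ratio $\lambda_{K+1}/\lambda_K$ is as close to $1$ as we please, and no locally invariant manifold tangent to $E_c$ is $C^r$ in $L^\infty$ for any $r>\lambda_{K+1}/\lambda_K$.
\item[(c)] $\lambda_{K+1}=2\lambda_K$, and no such manifold is $C^2$.
\end{enumerate}
\end{theorem}

In particular, no H\"older exponent for $D\theta$ works for all domains and all $K$.

Finally, we drop the sign condition. The relative error is then unavailable, and we use
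\[
z(v)=\tfrac1p\big(|v|^{p-1}v-|V|^{p-1}V\big)\in H^{-1}(\Omega).
\]
In this setting $E_c$ is spanned by the functions $|V|^{p-1}\phi$, where $\phi$ solves \eqref{ev} with $\lambda\le\lambda_K$, and $E_s$ is its orthogonal complement in $H^{-1}$.

\begin{theorem}[Profiles of arbitrary sign]\label{T3}
Let $V$ be any profile. There are $\sigma,C>0$ and a Lipschitz map $\theta:E_c\to E_s$ with $\theta(0)=0$, whose Lipschitz constant on the ball of radius $\rho$ tends to zero with $\rho$, such that the following holds. The graph $W$ of $\theta$ is locally invariant under \eqref{v}, in the variable $z$ and the norm of $H^{-1}$. For every solution $v$ with $\|v(t)-V\|_\infty\to0$ there are $t_0$ and a solution $\tilde v$ with $z(\tilde v(t))\in W$ and $\|\tilde v(t)-V\|_\infty\to0$ such that, for $t\ge t_0$,
\[
\|z(v(t))-z(\tilde v(t))\|_{L^1\cap H^{-1}}\lesssim\exp\Big(-\lambda_{K+1}t+C\int_{t_0}^t\|v(s)-V\|_\infty^\sigma\,ds\Big).
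\]
\end{theorem}

No assumption is made on the kernel or on the nodal set of $V$. Two points are not settled here. The manifold in Theorem \ref{T3} is shown to be differentiable only at the origin, and the bounds \eqref{upper} and \eqref{lower} may differ when $h$ decays slowly and $\lambda_{K+1}$ is multiple.

Several of the tools are classical. Maximal regularity comes from a theorem of Lamberton \cite{La}, and the manifolds come from the graph transform \cite{HPS}, applied to a time-one map as in \cite{CS}. The proof of \eqref{upper} adapts the idea of Hartman and Wintner \cite{HW} that square integrable couplings do not affect exponential rates. Eigenvalue problems weighted by $|v(t)|^{p-1}$ were used in \cite{AM}. Resonances are a known obstruction to smoothness of invariant manifolds: see Sell's example in \cite{Z}, and the finite-dimensional examples with fractional thresholds in \cite{KL}. Theorem \ref{T2} shows that they occur for fast diffusion.

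\emph{The paper is organized as follows:} Section \ref{S2} sets up two truncated semiflows. Section \ref{S3} constructs the manifolds and proves Theorems \ref{T1} and \ref{T3}. Section \ref{S4} proves Theorem \ref{T2}.

\section{Truncated problems}\label{S2}
Let $G=(-\Delta)^{-1}:H^{-1}\to H^1_0$. With $f=v-V$ and $z=z(v)$, equation \eqref{v} reads $\partial_tz=\Delta f+pz$. If $(z,f)$ is the difference of two pairs satisfying this equation, testing with $Gz$ gives
\begin{equation}\label{basic}
\frac12\frac d{dt}\|z\|_{H^{-1}}^2+\int_\Omega zf\,dx=p\|z\|_{H^{-1}}^2 .
\end{equation}
Consider a single pair in which $z$ is an increasing function of $f$. We apply \eqref{basic} to the pair and its time translate, and integrate against a cut-off in time. Since $\partial_tz\in L^2_{loc}(H^{-1})$, on compact interior time intervals $J$ we get
\begin{equation}\label{shift}
\int_J\int_\Omega\big(z(t+s)-z(t)\big)\big(f(t+s)-f(t)\big)\,dx\,dt\lesssim s^2 .
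\end{equation}

\subsection{Positive profiles}
Let $V>0$. The operator $B$ is the self-adjoint operator on $L^2_\mu$ associated with the form
\[
\|h\|_\cH^2=\int_\Omega|\nabla(Vh)|^2dx\qquad\text{on }\cH=V^{-1}H^1_0 .
\]
It has compact resolvent, and $B1=1$. The form does not increase when $h$ is replaced by $|h|$, so $e^{-tB}$ preserves positivity. Hence $e^{-tB}$ has norm at most $e^{-t}$ on every $L^q_\mu$, and it is analytic for $1<q<\infty$.

Choose $\nu>\max(N,2)$ so large that $s=2\nu/(\nu-2)\le p+1$. As $V$ is bounded,
\begin{equation}\label{sob}
\|h\|_s\lesssim\|Vh\|_{L^s(dx)}\lesssim\|h\|_\cH .
\end{equation}
For a symmetric sub-Markovian semigroup, such a Sobolev inequality implies $\|e^{-tB}\|_{2\to\infty}\lesssim t^{-\nu/4}$ \cite[Theorem 2.4.2]{D}. By interpolation,
\begin{equation}\label{ultra}
\|e^{-tB}\|_{q\to\infty}\lesssim t^{-\nu/(2q)}e^{-t/2}\qquad(q\ge2).
\end{equation}

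Fix an \emph{even} integer $q>1+\nu/2$. Let $X$ be the space of $h\in L^q_\mu$ with
\[
\|h\|_X^q=\int_0^\infty\|Be^{-tB}h\|_q^q\,dt<\infty .
\]
This is the trace space of $\E(J)=W^{1,q}(J;L^q_\mu)\cap L^q(J;D(B))$, and $\E(J)\subset C(J;X)$ \cite[Chapter 3]{PS}. We include $\sup_J\|h\|_X$ in the norm of $\E(J)$.

\begin{lemma}\label{Lmax}
The space $X$ embeds into $L^\infty$, and $e^{-B}:L^2_\mu\to X$ is bounded. On an interval $J=[a,b]$ of length at most one, the problem $\partial_th+\cL h=g$, $h(a)=h_0$ has a unique solution in $\E(J)$, and
\begin{equation}\label{max}
\|h\|_{\E(J)}\lesssim\|h_0\|_X+\|g\|_{L^q(J;L^q_\mu)}
\end{equation}
uniformly in $J$.
\end{lemma}

\begin{proof}
Write $h=2\int_0^\infty e^{-tB}Be^{-tB}h\,dt$ and use \eqref{ultra} and H\"older's inequality. This gives $\|h\|_\infty\lesssim\|h\|_X$, because $\nu<2(q-1)$. The second claim follows from \eqref{ultra} and analyticity.

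Lamberton's theorem \cite{La} states that a bounded analytic semigroup on $L^2$ which is contractive on all $L^q$, $1\le q\le\infty$, has maximal $L^q(L^q)$ regularity for $1<q<\infty$. It applies to $e^{-tB}$. The shift from $B$ to $\cL$ is harmless on bounded intervals, and uniformity in $J$ follows by extending $g$ by zero.
\end{proof}

For small $h$, equation \eqref{h} is equivalent to $\partial_th+\cL h=\cM(h)$, where
\[
\cM(h)=(1+h)^{1-p}\big((1+h)^p-1-ph\big)+\big(1-(1+h)^{1-p}\big)\cL h .
\]
Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The truncated problem is
\begin{equation}\label{trunc}
\partial_th+\cL h=\cM^\eps(h):=\chi\big(\eps^{-q}\|h\|_X^q\big)\cM(h)=:m_0(h)+m_1(h)\cL h .
\end{equation}
Since $q$ is even, $\|h\|_X^q$ is a continuous polynomial on $X$. Thus $m_0,m_1:X\to L^\infty$ are smooth with bounded derivatives of every order, and they vanish for $\|h\|_X\ge2\eps$. Moreover $m_0(0)=m_1(0)=0$, $Dm_0(0)=0$, and
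\begin{equation}\label{m}
\|m_1\|+\|Dm_0\|\lesssim\eps,\qquad\|Dm_1\|\lesssim1 .
\end{equation}

\begin{lemma}\label{Lflow}
For small $\eps$, \eqref{trunc} generates a global semiflow $S_t$ on $X$. For $t\in[0,1]$ the maps $R_t=S_t-e^{-t\cL}$ are smooth, and their derivatives of each order $j\ge1$ are bounded uniformly in $t$. They satisfy $R_t(0)=0$, $DR_t(0)=0$ and $\|DR_t\|\lesssim\eps$.
\end{lemma}

\begin{proof}
Given $h_0\in X$, let $t_*$ be the first time in $[0,1]$ at which $\|e^{-t\cL}h_0\|_X\le2\eps$, with $t_*=1$ if there is none. Every solution equals $e^{-t\cL}h_0$ on $[0,t_*]$.

Suppose that $t_*<1$ and put $J=[t_*,1]$. By \eqref{m} we have $\|\cM^\eps(h)\|_{L^qL^q}\lesssim\eps\|h\|_{\E(J)}$ for all $h$. So by \eqref{max} every solution lies in a ball of radius $C\eps$ in $\E(J)$. On this ball $\cM^\eps$ has Lipschitz constant $O(\eps)$, and the contraction principle gives a unique solution.

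The map $\cM^\eps:\E([0,1])\to L^qL^q$ is smooth, with
\[
D\cM^\eps(h)k=Dm_0(h)k+(Dm_1(h)k)\cL h+m_1(h)\cL k .
\]
At a solution $h$, this and all higher derivatives involve $\cL h$ only on $J$, where its norm is $O(\eps)$. Hence $\|D\cM^\eps(h)\|\lesssim\eps$, and the higher derivatives are bounded independently of $h_0$. Also $D\cM^\eps(0)=0$. The claims follow from \eqref{max} and the implicit function theorem.
\end{proof}

\begin{lemma}\label{Lenter}
Let $h$ solve \eqref{h} with $\|h(t)\|_\infty\to0$. Then for large $t_0$ we have $h\in\E_{loc}([t_0,\infty))$, $\|h(t)\|_X\to0$ and $\int_{t_0}^\infty\|\partial_th\|_2^2\,dt<\infty$. In particular, $h$ eventually solves \eqref{trunc}.
\end{lemma}

\begin{proof}
When $|h|\le1/2$, the integrand in \eqref{shift} is comparable to $V^{p+1}|h(t+s)-h(t)|^2$. So $\partial_th$, and by the equation also $Bh$, belong to $L^2_{loc}(L^2_\mu)$.

Let $\zeta$ be a cut-off in time which vanishes at $t-1$ and equals $1$ on $[t-\frac12,t]$. Then $k=\zeta h$ solves
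\[
\partial_tk+\cL k=\big(1-(1+h)^{1-p}\big)\cL k+g,\qquad k(t-1)=0,\qquad|g|\lesssim|h| .
\]
Regard this as a linear equation for $k$. For large $t$ the coefficient on the right is small, so a Neumann series solves it uniquely in the maximal regularity classes with exponents $2$ and $q$. The two solutions agree. Hence $k\in\E([t-1,t])$ and $\|h(t)\|_X\lesssim\sup_{[t-1,t]}\|h\|_\infty$.

Finally, testing \eqref{h} with $\partial_th$ gives
\[
\frac d{dt}\Big(\frac12\|h\|_\cH^2-p\int_\Omega\int_0^hu(s)\,ds\,d\mu\Big)=-\int_\Omega(1+h)^{p-1}(\partial_th)^2d\mu,
\]
and the expression in parentheses is bounded below.
\end{proof}

\subsection{Profiles of arbitrary sign}
Here we truncate only the amplitude of $f=v-V$. For $0<\eps\le1$ set
\[
\beta(x,f)=\int_0^f\beta'(x,s)\,ds,\qquad
\beta'(x,s)=\begin{cases}|V(x)+s|^{p-1}&\text{if }|s|\le\eps,\\(|V(x)|+\eps)^{p-1}&\text{if }|s|>\eps,\end{cases}
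\]
and consider
\begin{equation}\label{trunc2}
\partial_tz=\Delta f+pz,\qquad z=\beta(x,f).
\end{equation}
This is \eqref{v} as long as $|f|\le\eps$. Each $\beta(x,\cdot)$ is an increasing, uniformly Lipschitz bijection of $\R$. Since $\beta'\ge\min(|V+s|,\eps)^{p-1}$, every interval $I$ satisfies
\begin{equation}\label{nondeg}
\int_I\beta'(x,s)\,ds\gtrsim\min(|I|,\eps)^{p-1}|I| .
\end{equation}

The functional $z\mapsto\int_\Omega\int_0^z\beta^{-1}$ is convex, continuous and coercive on $L^2$. Extended by $+\infty$, it is lower semicontinuous on $H^{-1}$, with subdifferential $-\Delta\beta^{-1}(z)$. By the theory of convex gradient flows with Lipschitz perturbations \cite[Chapter III]{Br}, \eqref{trunc2} generates a semiflow $S_t$ on $H^{-1}$, with $f\in L^2_{loc}((0,\infty);H^1_0)$. By \eqref{basic}, solutions are unique and $S_t$ is $e^{pt}$-Lipschitz. By \eqref{shift}, $\partial_tz\in L^2_{loc}((0,\infty);L^2)$.

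We may therefore test the equation for the difference of two solutions with approximations of the sign of $f_1-f_2$. This shows that $e^{-pt}\|z_1-z_2\|_{L^1}$ is non-increasing. Since $|z_1-z_2|^2\lesssim(z_1-z_2)(f_1-f_2)$, \eqref{basic} then gives
\begin{equation}\label{L1}
\|(z_1-z_2)(t+1)\|_{L^1}\lesssim\|(z_1-z_2)(t)\|_{H^{-1}} .
\end{equation}

Let $b_0=|V|^{p-1}$. The operator $T\phi=G(b_0\phi)$ is compact, self-adjoint and non-negative on $H^1_0$, with nonzero eigenvalues $1/(p+\lambda_k)$. The linearized time-one map is $L=e^pG^{-1}e^{-1/T}G$, where $e^{-1/T}$ is zero on $\ker T$. It is self-adjoint on $H^{-1}$, and its nonzero eigenvalues are $e^{-\lambda_k}$. We put $R=S_1-L$.

\begin{lemma}\label{Lsigned}
There is $\sigma>0$ such that $R$ has Lipschitz constant $O(\eps^\sigma)$ on $H^{-1}$. If two solutions satisfy $|f_i|\le k\le\eps$ on $(0,1)\times\Omega$, then
\[
\|R(z_1(0))-R(z_2(0))\|_{H^{-1}}\lesssim k^\sigma\|z_1(0)-z_2(0)\|_{H^{-1}} .
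\]
\end{lemma}

\begin{proof}
For the first claim let $k=\eps$. In both cases $z_1-z_2=b\,(f_1-f_2)$ with
\[
(|V|-k)_+^{p-1}\le b\le(|V|+k)^{p-1}.
\]
Put $y=e^{-pt}G(z_1-z_2)$ and $g=e^{-pt}(f_1-f_2)$, so that $\dot y=-g$ and $-\Delta y=bg$. Norms in this proof are those of $H^1_0$, and we normalize $\|y(0)\|=1$. By \eqref{basic}, $\|y\|$ is non-increasing and $\int_0^1\int bg^2\le\frac12$. We have to estimate $y(1)-e^{-1/T}y(0)$.

\emph{Step 1. The coefficient.} Let $b_1=b_0\mathbf 1_{\{|V|>2k\}}$ and $\alpha=\min(1,\frac{p-1}2)$. Then
\[
|b-b_1|\lesssim k^\alpha\sqrt b,\qquad|b_0-b_1|+|b-b_0|\lesssim k^\alpha .
\]
Indeed, where $|V|\le2k$ we have $b,b_0\lesssim k^{p-1}$. Elsewhere $b\asymp b_0$ and $|b-b_0|\lesssim k|V|^{(p-3)/2}\sqrt b$. Since $b_1$ does not depend on time, $Y=G(b_1y)$ satisfies
\[
Y=Ty+e_1,\qquad\dot Y=-y+e_2,\qquad\sup_t\|e_1\|+\Big(\int_0^1\|e_2\|^2dt\Big)^{1/2}\lesssim k^\alpha,
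\]
where $e_2=G((b-b_1)g)$.

\emph{Step 2. Low modes.} Let $\tau=k^{\alpha/3}$; we may assume $\tau\le\frac14$. Let $Q$ be the spectral projection of $T$ for $[\tau,\infty)$, and let $A=T^{-1}Q$, so that $0\le A\le1/\tau$. Then $AY=Qy+Ae_1$ and
\[
\frac d{dt}AY=-A(AY)+A^2e_1+Ae_2 .
\]
Duhamel's formula gives
\begin{equation}\label{low}
\|Qy(t)-e^{-tA}Qy(0)\|\lesssim k^\alpha\tau^{-2}=\tau\qquad(0\le t\le1).
\end{equation}

\emph{Step 3. High modes.} For $y'=(1-Q)y$ we have $\int by'^2\le(\tau+Ck^\alpha)\|y'\|^2$. Hence
\[
\|y'\|^2=\int bgy'\lesssim\Big(\int bg^2\Big)^{1/2}\sqrt\tau\,\|y'\|,
\]
and $\int_0^1\|y'\|^2dt\lesssim\tau$. Choose $s\in[1-\sqrt\tau,1]$ with $\|y'(s)\|^2\lesssim\sqrt\tau$. By \eqref{low}, $\|Qy(s)-Qy(1)\|\lesssim\sqrt\tau$. As $\|y\|$ is non-increasing,
\[
\|y'(1)\|^2\le\|y'(s)\|^2+\|Qy(s)\|^2-\|Qy(1)\|^2\lesssim\sqrt\tau .
\]
Together with \eqref{low} and $\|e^{-1/T}(1-Q)\|\le\tau$, this yields $\|y(1)-e^{-1/T}y(0)\|\lesssim\tau^{1/4}$. We take $\sigma=\alpha/12$.
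\end{proof}

The next lemma shows that the truncation is inactive for small orbits.

\begin{lemma}\label{LDG}
There are $c,M>0$ such that, for $0<k\le\eps$, a solution of \eqref{trunc2} with $\|z(0)\|_{H^{-1}}\le ck^M$ satisfies $|f|\le k$ on $[1,2]\times\Omega$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Let $k_j=k(1-2^{-j-1})$, $t_j=1-2^{-j}$, $g_j=(f-k_j)_+$ and $Y_j=\int_{t_j}^2\int g_j^2$. By \eqref{nondeg} and \eqref{basic},
\[
Y_0\lesssim k^{1-p}\int_0^2\!\!\int zf\lesssim k^{1-p}\|z(0)\|_{H^{-1}}^2 .
\]
Again by \eqref{nondeg}, the function $\Phi_j=\int_0^f\beta'(x,s)(s-k_j)_+\,ds$ satisfies
\[
\min(g_j,\eps)^{p-1}g_j^2\lesssim\Phi_j\lesssim g_j^2 .
\]
Test \eqref{trunc2} with $g_{j+1}$ times a cut-off in time. Since $z\lesssim2^jg_j$ where $g_{j+1}>0$, we obtain
\[
\sup_{[t_{j+1},2]}\int\Phi_{j+1}+\int_{t_{j+1}}^2\int|\nabla g_{j+1}|^2\lesssim2^jY_j .
\]
Where $g_{j+2}>0$ we have $g_j\ge g_{j+1}\ge2^{-j-3}k$, and hence $g_{j+2}^2\lesssim(2^j/k)^{p-1}\Phi_{j+1}$. The parabolic embedding into $L^{2(N+2)/N}$, together with the inequalities of H\"older and Chebyshev, now gives
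\[
Y_{j+2}\lesssim(2^j/k)^{p+2}\,Y_j^{1+2/(N+2)} .
\]
So $Y_{2j}\to0$ if $Y_0\le c\,k^{(p+2)(N+2)/2}$, and then $f\le k$ on $[1,2]\times\Omega$. The same argument applies to $-f$.
\end{proof}

\section{Invariant manifolds}\label{S3}
We treat the two semiflows together. The phase space is $X$ or $H^{-1}$, and $S=S_1=L+R$, with $L=e^{-\cL}$ in the first case. Put
\[
\Lambda_c=e^{-\lambda_K},\qquad\Lambda_s=e^{-\lambda_{K+1}},\qquad\Lambda_+=e^{-\lambda_{K+2}},\qquad P_+=P_s-\Pi .
\]
We use the equivalent norm $\|x\|=\max(\|P_cx\|,\|\Pi x\|,\|P_+x\|)$, where the components carry the Hilbert norm of $L^2_\mu$ or $H^{-1}$. The one exception is $P_+X$, on which we take $\sup_{n\ge0}\Lambda_+^{-n}\|L^nx\|_X$; this is equivalent to the norm of $X$ by Lemma \ref{Lmax}. Then
\[
\|Lx\|\ge\Lambda_c\|x\|\text{ on }E_c,\qquad L\Pi=\Lambda_s\Pi,\qquad\|LP_+\|\le\Lambda_+ .
\]
By Lemmas \ref{Lflow} and \ref{Lsigned}, we may fix $\eps$ so that the Lipschitz constant $\delta$ of $R$ satisfies
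\begin{equation}\label{gap}
\Lambda_s+3\delta<\min(1,\Lambda_c),\qquad\Lambda_++2\delta<\Lambda_s .
\end{equation}
Write $a=\Lambda_c-\delta$. In the setting of Theorem \ref{T1} we enlarge $r$ slightly so that it is not an integer, and we also require
\begin{equation}\label{gapr}
\Lambda_s+2\delta<a^s\qquad\text{for }1\le s\le r .
\end{equation}
This is possible because $s\lambda_K<\lambda_{K+1}$ for these $s$. In both settings, Lemmas \ref{Lflow}, \ref{Lsigned} and \ref{LDG} show that
\begin{equation}\label{flat}
\text{the Lipschitz constant of $R$ on $S(\{\|x\|\le\rho\})$ tends to zero as $\rho\to0$.}
\end{equation}

\subsection{Center manifolds}
\begin{lemma}\label{Lcenter}
There is a $1$-Lipschitz map $\theta:E_c\to E_s$ with $\theta(0)=0$ whose graph $W$ satisfies $S(W)=W$ and $S_t(W)\subset W$ for all $t\ge0$. The Lipschitz constant of $\theta$ on the ball of radius $\rho$ tends to zero with $\rho$. In the setting of Theorem \ref{T1}, $\theta\in C^r(E_c;X)$.
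\end{lemma}

\begin{proof}
\emph{Step 1. Existence.} Let $\vartheta:E_c\to E_s$ be $1$-Lipschitz. Then $g=P_cS\circ(\mathrm{id}+\vartheta)$ is a bijection of $E_c$ with $a^{-1}$-Lipschitz inverse, and $P_sS\circ(\mathrm{id}+\vartheta)$ is $(\Lambda_s+\delta)$-Lipschitz. So $S(\gr\vartheta)$ is the graph of a $1$-Lipschitz map $\Gamma\vartheta$. Comparing $x$ with $P_cx+\vartheta(P_cx)$ gives
\begin{equation}\label{key}
\|P_sSx-\Gamma\vartheta(P_cSx)\|\le(\Lambda_s+2\delta)\|P_sx-\vartheta(P_cx)\| .
\end{equation}
Thus $\Gamma$ contracts by the factor $(\Lambda_s+2\delta)/a<1$ on the $1$-Lipschitz maps vanishing at $0$, in the metric $\sup_\xi\|\vartheta(\xi)-\vartheta'(\xi)\|/\|\xi\|$. Let $\theta$ be its fixed point.

\emph{Step 2. Invariance and tangency.} Points $x,x'\in W$ have backward orbits in $W$ with $\|x_{-n}-x'_{-n}\|\le a^{-n}\|x-x'\|$. In particular $\|S_tx_{-n}\|\lesssim a^{-n}$. Applying \eqref{key} $n$ times to $S_tx_{-n}$ and letting $n\to\infty$ shows that $S_tx\in W$. Moreover
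\[
P_s(x-x')=\sum_{n\ge1}L^{n-1}P_s\big(R(x_{-n})-R(x'_{-n})\big).
\]
After division by $\|x-x'\|$, the $n$th term is bounded by $\delta\Lambda_s^{n-1}a^{-n}$, and by \eqref{flat} it tends to zero as $x,x'\to0$. Dominated convergence gives the claim on the Lipschitz constant.

\emph{Step 3. Regularity.} For smooth $\vartheta$, differentiate the identity $\Gamma\vartheta\circ g=L\vartheta+P_sR\circ(\mathrm{id}+\vartheta)$ $j$ times. The terms of highest order are
\[
D^j\Gamma\vartheta(g)[Dg]^{\otimes j}\qquad\text{and}\qquad\big(L+P_sDR-D\Gamma\vartheta(g)P_cDR\big)D^j\vartheta .
\]
Let $[\vartheta]_s=\sup\|D^s\vartheta\|$ for integers $2\le s<r$, and let $[\vartheta]_r$ be the H\"older seminorm of $D^{\lfloor r\rfloor}\vartheta$. Taking suprema, or difference quotients when $s=r$, we find
\[
[\Gamma\vartheta]_s\le(\Lambda_s+2\delta)a^{-s}[\vartheta]_s+C .
\]
Here $C$ depends only on $R$ and on bounds for the derivatives of $\vartheta$ and $\Gamma\vartheta$ of orders $1\le j<s$. By \eqref{gapr} and induction on $s$, all these seminorms stay bounded along the iterates $\Gamma^n0$. The iterates converge locally uniformly to $\theta$, so $\theta\in C^r$ by interpolation.
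\end{proof}

\subsection{Stable manifolds}
\begin{lemma}\label{Lstable}
Let $x$ be any point and $\Sigma$ any $1$-Lipschitz graph over $E_c$. There is $x'\in\Sigma$ such that $d_n=S^nx-S^nx'$ satisfies
\begin{equation}\label{cone}
\|P_cd_n\|\le\tfrac12\|P_sd_n\|\qquad\text{for all }n\ge0 .
\end{equation}
If $\|R(S^nx)-R(S^nx')\|\le\delta_n\|d_n\|$, then $\|d_{n+1}\|\le(\Lambda_s+\delta_n)\|d_n\|$. In particular, $d_n$ decays exponentially.
\end{lemma}

\begin{proof}
Let $\Sigma_n$ be the closed set of $x'\in\Sigma$ for which \eqref{cone} holds at the index $n$. It is nonempty, since $S^n\Sigma$ is a graph over $E_c$ and we can arrange $P_cd_n=0$. If \eqref{cone} fails at $n$, then $\|d_n\|\le2\|P_cd_n\|$, and by \eqref{gap}
\[
\|P_cd_{n+1}\|\ge(\Lambda_c-2\delta)\|P_cd_n\|>\tfrac12(\Lambda_s+\delta)\|d_n\|\ge\tfrac12\|P_sd_{n+1}\| .
\]
So $\Sigma_{n+1}\subset\Sigma_n$. The set $\Sigma_0$ is bounded because $\Sigma$ is $1$-Lipschitz, and it is therefore compact. Take $x'\in\bigcap_n\Sigma_n$. The last claims follow from $\|d_{n+1}\|=\|P_sd_{n+1}\|$.
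\end{proof}

For the next two lemmas let $V>0$. Let $h$ and $\tilde h$ be solutions of \eqref{trunc} that tend to zero in $X$, and put $f=h-\tilde h$. We assume that $d_n=f(t_0+n)$ satisfies \eqref{cone}. By Lemma \ref{Lflow} we may take $\delta_n\le\delta$ with $\delta_n\to0$, and
\begin{equation}\label{between}
f(t_0+n+s)=e^{-s\cL}d_n+o(\|d_n\|)\qquad\text{in $X$, uniformly for }s\in[0,1].
\end{equation}

\begin{lemma}\label{Ldich}
If $\|\Pi d_n\|\le\|P_+d_n\|$ for all $n$, then $\|f(t)\|_X\lesssim e^{-\lambda t}$ for every $\lambda<\lambda_{K+2}$. Otherwise $f(t)\ne0$ for large $t$, and
\begin{equation}\label{dom}
\|(1-\Pi)f(t)\|_X=o(\|f(t)\|_X).
\end{equation}
\end{lemma}

\begin{proof}
In the first case $\|d_{n+1}\|=\|P_+d_{n+1}\|\le(\Lambda_++\delta_n)\|d_n\|$. If instead $\|\Pi d_n\|>\|P_+d_n\|$ for some $n$, then by \eqref{gap}
\[
\|\Pi d_{n+1}\|\ge(\Lambda_s-\delta)\|d_n\|>(\Lambda_++\delta)\|d_n\|\ge\|P_+d_{n+1}\| .
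\]
So $\|d_n\|=\|\Pi d_n\|>0$ from then on. The bounded ratios $\alpha_n=\|P_cd_n\|/\|d_n\|$ and $\beta_n=\|P_+d_n\|/\|d_n\|$ satisfy
\[
\alpha_{n+1}\ge\frac{\Lambda_c\alpha_n-\delta_n}{\Lambda_s+\delta_n},\qquad\beta_{n+1}\le\frac{\Lambda_+\beta_n+\delta_n}{\Lambda_s-\delta_n}.
\]
Taking upper limits shows that both tend to zero. In either case \eqref{between} covers the intermediate times.
\end{proof}

\begin{lemma}\label{Lrate}
In the case \eqref{dom}, for large $t$,
\[
\exp\Big(-\int_{t_0}^t\overline\lambda\Big)\lesssim\|f(t)\|_2\asymp\|f(t)\|_X\lesssim\exp\Big(-\int_{t_0}^t\underline\lambda\Big).
\]
\end{lemma}

\begin{proof}
The norms are comparable by \eqref{dom}, since $\Pi$ has finite rank. For large $t$ both functions solve \eqref{h}, so
\[
\partial_t(bf)+Bf=pbf,\qquad b=\int_0^1(1+\tilde h+sf)^{p-1}ds .
\]
Here $b\to1$ uniformly, and by Lemma \ref{Lenter} the function $k(t)=\|\partial_tb\|_2$ is square integrable. The operators $T(t)=B^{-1}b(t)$ are compact, positive and self-adjoint on the \emph{fixed} Hilbert space $\cH$, and they converge in norm to $B^{-1}$. The function $y=Tf$ satisfies $\dot y=py-f$.

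Split the eigenvalues of $T^{-1}-p$ into those near $\lambda_{K+1}$, those below and those above. Let $Q_0,Q_-,Q_+$ be the corresponding orthogonal projections in $\cH$. By the min-max principle, the middle group lies in $[\underline\lambda,\overline\lambda]$ up to an error $O(\|f\|_\infty)$, which is integrable in time.

\emph{Step 1. The projections move slowly.} We claim that $\|\dot Q_i\|\lesssim k$. Since $\partial_tb\in L^q_{loc}(L^q_\mu)$ and $q>\nu/2$, \eqref{sob} shows that $T$, and hence $Q_i$, is locally absolutely continuous in operator norm. Let $Q$ be $Q_-$ or $Q_0$, and let $\psi$ be a unit eigenfunction in its range, with $T\psi=\tau\psi$.

By positivity, $|\psi|\lesssim B^{-1}|\psi|$. Iterating, and using that $B^{-j}:L^2_\mu\to L^\infty$ is bounded for $j>\nu/4$ by \eqref{ultra}, we get $\|\psi\|_\infty\lesssim1$. Thus $\|\dot T\psi\|_\cH\le\|\psi\,\partial_tb\|_2\lesssim k$. Differentiating $TQ=QT$ and $Q^2=Q$ gives
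\[
(\tau-T)\dot Q\psi=(1-Q)\dot T\psi,\qquad Q\dot QQ=0,\qquad\dot Q=\dot QQ+(\dot QQ)^* .
\]
The spectral gaps are uniform and $Q$ has finite rank, so $\|\dot Q\|\lesssim k$. The claim for $Q_+=1-Q_--Q_0$ follows.

\emph{Step 2. The coupling is integrable.} Put $y_i=Q_iy$ and $\rho_\pm=\|y_\pm\|_\cH/\|y_0\|_\cH$. By \eqref{dom}, $y=B^{-1}\Pi f+o(\|f\|_X)$ in $\cH$. Since $Q_0\to\Pi$ in norm, we have $\|y_0\|_\cH\asymp\|f\|_X$ and $\rho_\pm\to0$. The components satisfy
\[
\dot y_i=-(T^{-1}-p)y_i+\dot Q_iy .
\]
Hence, for some $c>0$ and all large $t$,
\[
\frac d{dt}\rho_-^2\ge c\rho_-^2-Ck\rho_-,\qquad\frac d{dt}\rho_+^2\le-c\rho_+^2+Ck\rho_+ .
\]
As $\rho_\pm$ are bounded, Young's inequality and integration show that they are square integrable. Finally, because $Q_0\dot Q_0Q_0=0$,
\[
-\overline\lambda-Ce\le\frac d{dt}\log\|y_0\|_\cH\le-\underline\lambda+Ce,\qquad e=k(\rho_-+\rho_+)+\|f\|_\infty .
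\]
The function $e$ is integrable, and the lemma follows.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{T1}]
Take $\theta$ from Lemma \ref{Lcenter}. On $W$, the norms of $X$ and $L^\infty$ are both comparable to $\|P_c\cdot\|$. So the truncation is inactive at points of $W$ that are small in $L^\infty$, which proves (i).

Let $h$ be as in (ii). By Lemma \ref{Lenter}, it solves \eqref{trunc} for $t\ge t_0$. Apply Lemma \ref{Lstable} with $x=h(t_0)$ and $\Sigma=W$, and set $\tilde h(t)=S_{t-t_0}x'\in W$. Then $\tilde h\to0$ in $X$, so after increasing $t_0$ it solves \eqref{h}. Lemmas \ref{Ldich} and \ref{Lrate} give \eqref{upper} and the alternative in (iii).

Conversely, let $\tilde h$ be a solution in $W$ that tends to zero. Apply Lemma \ref{Lstable} with $x=\tilde h(t_0)$ and $\Sigma=x+\psi+E_c$, where $\psi$ is a $\lambda_{K+1}$-eigenfunction. The orbit $h$ of $x'$ tends to zero and eventually solves \eqref{h}. Since $\Pi d_0\ne0=P_+d_0$, the second case of Lemma \ref{Ldich} occurs.
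\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\theta$ from Lemma \ref{Lcenter}. A small point of $W$ is the image under $S$ of a small point. By Lemma \ref{LDG} the truncation is inactive there, which gives local invariance.

For large $t_0$, the function $z=z(v)$ solves \eqref{trunc2} on $[t_0,\infty)$ and tends to zero. Lemma \ref{Lstable} provides an orbit $\tilde z$ in $W$ with $\|z-\tilde z\|_{H^{-1}}\lesssim e^{-ct}$ for some $c>0$. By Lemma \ref{LDG}, for large $t$,
\[
\sup_{[t,t+1]\times\Omega}\big(|f|+|\tilde f|\big)\lesssim\big(\|z(t-1)\|_{H^{-1}}+e^{-ct}\big)^{1/M}.
\]
So $\tilde v=V+\tilde f$ converges uniformly to $V$ and eventually solves \eqref{v}.

For each $s\in[t-2,t-1]$ we have $\|z(t-1)\|_{H^{-1}}\lesssim\|v(s)-V\|_\infty$. Hence, with a smaller $\sigma$, Lemma \ref{Lsigned} allows us to choose the $\delta_n$ in Lemma \ref{Lstable} so that
\[
\sum_{j<n}\delta_j\le C'+C\int_{t_0}^{t_0+n}\|v-V\|_\infty^\sigma\,ds,
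\]
where only $C'$ depends on $v$. Since $\|d_n\|\le\|d_0\|\Lambda_s^n\exp(\sum_{j<n}\delta_j/\Lambda_s)$, the estimate in $H^{-1}$ follows from \eqref{basic}. The estimate in $L^1$ then follows from \eqref{L1}.
\end{proof}

\section{Optimality on spherical shells}\label{S4}
\subsection{The spectrum}
Let $\Omega=\{x\in\R^3:0<\varrho<1\}$, where $\varrho=|x|-1/\kappa$ and $\kappa>0$ is small. Radial profiles solve
\[
V''+\frac{2\kappa}{1+\kappa\varrho}V'+V^p=0,\qquad V(0)=V(1)=0 .
\]
Let $U$ be the positive solution for $\kappa=0$. The functions $U$ and $UU'$ solve $-\phi''=(p+\lambda)U^{p-1}\phi$ with $\lambda=1-p$ and $\lambda=3$. They have no and one interior zero, respectively, so these are the first two eigenvalues. In particular $U$ is nondegenerate, and the implicit function theorem continues it to positive profiles $V_\kappa$, continuous in $\kappa$ with values in $C^2[0,1]$.

Let $\omega(\kappa,k)$ be the first Dirichlet eigenvalue $\lambda$ of
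\[
-\phi''-\frac{2\kappa}{1+\kappa\varrho}\phi'+\frac{k^2}{(1+\kappa\varrho)^2}\phi=(p+\lambda)V_\kappa^{p-1}\phi .
\]
It is continuous, and it increases strictly from $1-p$ to $\infty$ as $k$ runs through $[0,\infty)$. For small $\kappa$, all higher eigenvalues exceed $2$. So the eigenvalues of $\cL$ below $2$ are those among
\[
\omega_0<\omega_1<\dots,\qquad\omega_\ell=\omega\big(\kappa,\kappa\sqrt{\ell(\ell+1)}\big),
\]
that are less than $2$. The eigenspace of such an $\omega_\ell$ consists of the spherical harmonics of degree $\ell$ times one \emph{positive} radial function. Let $\varphi_\ell$ be its normalized element whose angular part is the Legendre polynomial $\mathsf P_\ell(x_3/|x|)$.

By the linearization formula for Legendre polynomials \cite[Section 6.8]{AAR}, $\int_{-1}^1\mathsf P_i\mathsf P_j\mathsf P_l>0$ whenever $i+j+l$ is even and the indices satisfy the triangle inequalities. For such indices, therefore,
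\begin{equation}\label{triple}
\int\varphi_i\varphi_j\varphi_l\,d\mu>0 .
\end{equation}

Let $k_*$ be the zero of $\omega(0,\cdot)$, and fix $c\ge1$ with $\omega(0,ck_*)<2$. Put $\kappa=k/\ell$ and $n=\lfloor c\ell\rfloor$. As $\ell\to\infty$, we have $\omega_\ell\to\omega(0,k)$ and $\omega_n,\omega_{n+1}\to\omega(0,ck)$, uniformly for $k$ near $k_*$. By the intermediate value theorem, for all large $\ell$ we can choose $k=k_*+o(1)$ so as to achieve either one of
\begin{equation}\label{res}
\omega_\ell=0\qquad\text{and}\qquad\omega_\ell+\omega_n=\omega_{n+1},
\end{equation}
with $\omega_{n+1}<2$. In the second case $\omega_\ell>0$. The ratio $\omega_{n+1}/\omega_n$ then equals $2$ if $c=1$, and it tends to $1$ if $c>1$.

\subsection{The reduced equation}
Suppose that a locally invariant manifold tangent to $E_c$ is $C^r$ in $L^\infty$, with $r>1$. Near the origin, $\eta=P_cu(h)$ is a coordinate on it. We write $h=H(\eta)$, where $H\in C^r$ and $DH(0)=\mathrm{id}$, and put $\cN(\eta)=u(H(\eta))-H(\eta)$. Equation \eqref{h} reads $\partial_tu+\cL u=B(u-h)$. Hence the small solutions on the manifold are exactly those given by
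\begin{equation}\label{ode}
\dot\eta+\cL\eta=BP_c\cN(\eta).
\end{equation}
Along them, for any eigenfunction $\varphi$ with eigenvalue $\lambda$,
\begin{equation}\label{mode}
\Big(\frac d{dt}+\lambda\Big)\la u(h),\varphi\ra=(p+\lambda)\la\cN(\eta),\varphi\ra .
\end{equation}
Since $u(h)-h=\frac{p-1}2h^2+O(h^3)$, we have $\|D\cN(\eta)\|\lesssim\|\eta\|$. For $\alpha=\min(r-1,\frac12)$ we also have, in $L^\infty$,
\begin{equation}\label{bil}
\cN(\eta+\zeta)-\cN(\eta)-\cN(\zeta)=(p-1)\eta\zeta+O\big(\|\eta\|\|\zeta\|(\|\eta\|+\|\zeta\|)^\alpha\big).
\end{equation}
Here we used that $H(\eta+\zeta)-H(\eta)-H(\zeta)=O(\|\zeta\|\|\eta\|^\alpha)$ for $\|\zeta\|\le\|\eta\|$.

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}[Proof of (a)]
Take $\ell\equiv2\pmod4$ large and $\lambda_K=\omega_\ell=0$, so that $\lambda_{K+1}=\omega_{\ell+1}$. We restrict to functions that are even in $x_2$ and $x_3$ and invariant under the rotation by $2\pi/(\ell+1)$ about the $x_3$-axis. Theorem \ref{T1} and its proof apply unchanged in this class, with multiplicities counted in it. The kernel is then spanned by $\varphi=\varphi_\ell$. The eigenvalue $\lambda_{K+1}$ is simple, with a normalized eigenfunction $\psi$ whose angular part is $\mathrm{Re}((x_1+ix_2)/|x|)^{\ell+1}$.

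The integral $\int\varphi\psi^2d\mu$ has the sign of $I_{\ell+1}$, where $I_j=\int_{-1}^1\mathsf P_\ell(s)(1-s^2)^jds$. Testing Legendre's equation with $(1-s^2)^j$ gives
\[
\big(2j(2j+1)-\ell(\ell+1)\big)I_j=4j^2I_{j-1}.
\]
By orthogonality, $I_{\ell/2}$ has the sign $(-1)^{\ell/2}=-1$. So $I_j<0$ for all $j\ge\ell/2$, and $\int\varphi\psi^2d\mu<0$.

Take $r=4$ in Theorem \ref{T1}. The center manifold theorem for the ordinary differential equation \eqref{ode} gives a locally invariant curve in $W$ on which $h=s\varphi+O(s^2)$ in $L^\infty$, where $s=\la u(h),\varphi\ra$. By \eqref{mode} and \eqref{triple},
\[
\dot s=c_0s^2+O(s^3),\qquad c_0=\frac{p(p-1)}2\int\varphi^3d\mu>0 .
\]
A small negative initial value yields a solution $\tilde h$ in $W$ with $s=-1/(c_0t)+O(t^{-2}\log t)$. Let $h$ be the solution provided by Theorem \ref{T1}(iii). It is exponentially close to $\tilde h$, so first-order perturbation of a simple eigenvalue gives
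\[
\underline\lambda(t)=\overline\lambda(t)=\lambda_{K+1}-\frac\gamma t+O\Big(\frac{\log t}{t^2}\Big),\qquad
\gamma=-\frac{(p-1)(p+\lambda_{K+1})}{c_0}\int\varphi\psi^2d\mu>0 .
\]
Therefore $f=h-\tilde h$ satisfies $\|P_sf\|_2\asymp t^\gamma e^{-\lambda_{K+1}t}$ and $\|P_cf\|_2=o(\|f\|_2)$. These statements also hold for the projections of the full space. For any Lipschitz map $\vartheta$,
\[
\|P_sf\|_2\lesssim\|P_cf\|_2+\dist(h,\gr\vartheta)+\dist(\tilde h,\gr\vartheta).
\]
This proves (a), with $h_1=h$ and $h_2=\tilde h$.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
Take $\ell$ odd and large, and the second relation in \eqref{res}, with $c>1$ for (b) and $c=1$ for (c). Let $\lambda_K=\omega_n$ and $\lambda=\lambda_{K+1}=\omega_\ell+\omega_n$. Suppose that a manifold of the stated regularity exists. In (b) we may assume $\lambda/\omega_n<r\le\frac32$, and in (c) $r=2$.

\emph{Step 1. Solutions of \eqref{ode}.} For large $t$ there is a solution
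\[
\eta^0=e^{-\omega_\ell t}\big(\varphi_\ell+O(e^{-\omega_\ell t/2})\big).
\]
It is found by the usual contraction argument with weight $e^{\omega't}$, where $\omega'\in(\frac32\omega_\ell,2\omega_\ell)$ is not an eigenvalue. The modes below $\omega'$ are integrated from infinity, and the others from a large time.

Fix a small $\delta_0>0$. For $a\ge1$ define $T_a$ by $ae^{-\omega_nT_a}=\delta_0$, and put $E(t)=e^{-\omega_\ell t}+ae^{-\omega_nt}$. For $\bar\eta\in\{\eta^0,0\}$ and $t\ge T_a$, consider
\begin{equation}\label{int}
w(t)=ae^{-\omega_nt}\varphi_n-\int_t^\infty e^{(s-t)\cL}BP_c\big[\cN(\bar\eta+w)-\cN(\bar\eta)\big]\,ds .
\end{equation}
On $E_c$ we have $\|e^{(s-t)\cL}\|\le e^{\omega_n(s-t)}$, and $\int_{T_a}^\infty E$ is small uniformly in $a$. So \eqref{int} is a contraction on the set $\|w\|\le2ae^{-\omega_nt}$, and its solution is $w=ae^{-\omega_nt}(\varphi_n+O(E))$. Then $\bar\eta+w$ solves \eqref{ode}. We call this solution $\eta^a$ if $\bar\eta=\eta^0$, and $\zeta^a$ if $\bar\eta=0$.

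For $d=\eta^a-\eta^0-\zeta^a$, \eqref{int} and \eqref{bil} give
\[
e^{\omega_nt}\|d(t)\|\lesssim\int_t^\infty\big(ae^{-\omega_\ell s}+E(s)e^{\omega_ns}\|d(s)\|\big)\,ds .
\]
Taking the supremum over $[t,\infty)$ and absorbing the last term, we get $\|d\|\lesssim ae^{-\lambda t}$. Using \eqref{bil} again,
\begin{equation}\label{force}
\cN(\eta^a)-\cN(\eta^0)-\cN(\zeta^a)=ae^{-\lambda t}\big((p-1)\varphi_\ell\varphi_n+O(E^\alpha)\big).
\end{equation}
The constants in this step do not depend on $a$.

\emph{Step 2. The resonant mode.} The function $\Theta(\eta)=\la u(H(\eta)),\varphi_{n+1}\ra$ is $C^r$ and vanishes at $0$. Put
\[
D_a(t)=a^{-1}e^{\lambda t}\big(\Theta(\eta^a)-\Theta(\eta^0)-\Theta(\zeta^a)\big).
\]
By \eqref{mode}, \eqref{force} and \eqref{triple},
\begin{equation}\label{D}
\dot D_a=c_1+O(E^\alpha),\qquad c_1=(p+\lambda)(p-1)\int\varphi_\ell\varphi_n\varphi_{n+1}\,d\mu>0 .
\end{equation}
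If $\Theta\in C^2$, then $|D_1|\lesssim e^{\lambda t}(\|\eta^0\|\|\zeta^1\|+\|d\|)\lesssim1$. This contradicts \eqref{D} and proves (c).

\emph{Step 3. Conclusion for (b).} Since $\Theta$ is Lipschitz,
\[
|D_a(T_a)|\lesssim a^{-1}e^{\lambda T_a}e^{-\omega_\ell T_a}=1/\delta_0 .
\]
By \eqref{D}, the limit $\ell_a=\lim_{t\to\infty}(D_a(t)-c_1t)$ exists and equals $-c_1T_a+O(1)$. Hence $\ell_a\to-\infty$ as $a\to\infty$.

On the other hand, fix $a$ and let $d'=\eta^{2a}-2\eta^a+\eta^0$. The explicit terms in \eqref{int} cancel in this combination. As $\cN\in C^r$,
\[
\cN(\eta^{2a})-2\cN(\eta^a)+\cN(\eta^0)=O\big(e^{-r\omega_nt}+E\|d'\|\big).
\]
The absorption argument of Step 1 gives $\|d'\|\lesssim e^{-r\omega_nt}$. Since $\Theta\in C^r$ and $r\omega_n>\lambda$, it follows that
\[
\Theta(\eta^{2a})-2\Theta(\eta^a)+\Theta(\eta^0)=O(e^{-r\omega_nt})=o(e^{-\lambda t}).
\]
The same holds for $\Theta(\zeta^{2a})-2\Theta(\zeta^a)$. Thus $D_{2a}-D_a\to0$, that is, $\ell_{2a}=\ell_a$ for all $a\ge1$. This contradicts $\ell_a\to-\infty$.
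\end{proof}

\end{document}
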